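\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}^d}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\gc}{\gamma_{\mathrm{crit}}}
\newcommand{\Hyp}{\mathrm{Hyp}_\lambda^o}
\newcommand{\Z}{Z_{\gamma,\lambda,d}}

\begin{document}

\title{\bfseries From $\lambda$-Geodesic Hyperplanes to Unit Balls:\\ A Short Proof of Universality for Hyperbolic Visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider the region visible from a point of $d$-dimensional hyperbolic space when the view is obstructed by a Poisson process of $\lambda$-geodesic hyperplanes. Kabluchko, Mattutat and Th\"ale proved that neither the critical intensity for boundedness of this region nor its mean volume depends on $\lambda\in[0,1]$. We give a short and self-contained proof of their theorem. In the Poincar\'e ball model each obstacle lies on a Euclidean sphere, which we rescale to radius one. The phase transition then follows from estimates for cylinders and cones in $\R^d$, without any theorem on random coverings, and the measure of the obstacles hitting a segment is found by a single substitution. The same argument shows that the region is almost surely bounded at the critical intensity in every dimension.
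\end{abstract}

\section{Introduction}

In a stationary and isotropic Poisson hyperplane tessellation of $\R^d$ the cell of the origin is almost surely bounded, however small the intensity, see \cite{HS}. In hyperbolic space $\HH^d$ this fails. Moreover, there is a one-parameter family of hypersurfaces that may play the role of hyperplanes. These are the \emph{$\lambda$-geodesic hyperplanes} of \cite{Solanes}, the complete hypersurfaces all of whose principal curvatures equal $\lambda\in[0,1]$. They are totally geodesic if $\lambda=0$, equidistant from a totally geodesic hyperplane if $0<\lambda<1$, and horospheres if $\lambda=1$.

Fix an origin $o\in\HH^d$. Let $\Hyp$ be the set of $\lambda$-geodesic hyperplanes whose convex side avoids $o$, and let $\nu_\lambda^o$ be the restriction to this set of the isometry-invariant measure, normalized as in \eqref{eq:nu} below. For $\gamma>0$ let $\eta_{\gamma,\lambda}$ be a Poisson process with intensity measure $\gamma\nu_\lambda^o$. The object of this paper is the \emph{visibility region}
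\[
\Z:=\{z\in\HH^d:\text{no }H\in\eta_{\gamma,\lambda}\text{ meets the geodesic segment }[o,z]\}.
\]

For $\lambda=0$ its behaviour changes at the intensity
\[
\gc:=\sqrt{\pi}\,(d-1)^2\,\frac{\Gamma(\frac{d-1}{2})}{\Gamma(\frac d2)},
\]
as was shown in \cite{PB,BJST} for the plane and in \cite{GKT} for all $d$. Boundedness at $\gc$ for $d\geq3$ was obtained in \cite{BGR} by mass transport, and the mean volume was computed in \cite{BHT}. Kabluchko, Mattutat and Th\"ale \cite{KMT} discovered that the threshold and the mean volume are the same for all $\lambda$. We reprove their result \cite[Theorem 1.1]{KMT} in the following form.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\gamma>0$ and $\lambda\in[0,1]$.
\begin{itemize}
\item[(a)] The probability that $\Z$ is unbounded is positive for $\gamma<\gc$ and zero for $\gamma\geq\gc$.
\item[(b)] For $\gamma\leq\gc$ the mean volume of $\Z$ is infinite. For $\gamma>\gc$,
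\begin{equation}\label{eq:mean}
\E\,\mathrm{vol}_d(\Z)=\pi^{\frac{d-1}{2}}\,\Gamma\Big(\frac{d+1}{2}\Big)\frac{\Gamma\big(\frac{\gamma_d^*-d+1}{2}\big)}{\Gamma\big(\frac{\gamma_d^*+d+1}{2}\big)},
\qquad\text{where}\quad
\gamma_d^*:=\frac{\gamma\,\Gamma(\frac d2)}{2\sqrt{\pi}\,\Gamma(\frac{d+1}{2})}.
\end{equation}
In particular, the mean volume does not depend on $\lambda$.
\end{itemize}
\end{theorem}

Part (a) goes beyond \cite{KMT}, where $\gamma=\gc$ is treated for $d=2$ and left open for $d\geq3$ and $\lambda>0$.

The proof in \cite{KMT} is the only earlier one we know for $\lambda>0$. It obtains (a) from the covering theorems of Hoffmann-J{\o}rgensen \cite{HJ} and Shepp \cite{Shepp}. Their hypotheses are verified through almost sure asymptotics of the ordered distances of the obstacles, refined at criticality by the law of the iterated logarithm. Part (b) requires the measure of the obstacles that hit a segment. There, a case analysis gives an integral representation of this measure, an asymptotic expansion gives its slope at length zero, and an invariance argument shows that it is linear in the length.

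We replace these steps by working in one system of coordinates. In the Poincar\'e ball model an obstacle lies on a Euclidean sphere, and we label it by the vector $w$ obtained by dividing the centre of this sphere by its radius. Up to boundary cases, the obstacle blocks the same directions as the Euclidean unit ball around $w$. The labels form a Poisson process whose density is asymptotically a multiple of $1/\|w\|$, with a factor that does not involve $\lambda$. Part (a) thus becomes a question about visibility among unit balls in $\R^d$. We settle it by a second moment bound for $\gamma<\gc$ and a first moment bound for $\gamma\geq\gc$, so the critical case needs no separate treatment. For (b), the density turns out to be a constant multiple of the derivative of the distance at which a ray first meets the obstacle, and the required integral is immediate. Only the definition of the model and basic properties of Poisson processes are used. In particular, we do not need the isometry invariance of the underlying measure.

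Several of the ideas have a history. Shadows on the sphere are used in \cite{PB,GKT,KMT}. Visibility among Euclidean balls goes back to P\'olya \cite{Polya}, see \cite{CMP} for the stationary Poisson case. The second moment method is classical in random covering \cite{Kahane}, and our use of it follows the treatment of Poisson lines in $\HH^2$ by Benjamini, Jonasson, Schramm and Tykesson \cite[Section 6]{BJST}. The idea of reaching the critical point by counting the cells that no single random set covers is taken from the work of Broman, Jonasson and Tykesson \cite{BJT} on Poisson random fractals. For balls on flat tori, an exact covering criterion has recently been given by Zhou \cite{Zhou}, but we do not use it. Finally, the step from the segment formula to the mean volume is the one in \cite{BHT,KMT}.

Section \ref{sec:background} describes the model and the new coordinates. Part (a) of Theorem \ref{thm:main} is proved in Section \ref{sec:infinity}, the segment formula in Section \ref{sec:segment}, and part (b) in Section \ref{sec:volume}.

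\section{Background and notation}\label{sec:background}

\subsection{The Poincar\'e ball model}

We identify $\HH^d$, of curvature $-1$, with the open unit ball $\BB\subset\R^d$ and $o$ with its centre. Norms and scalar products are Euclidean. Let $\sigma$ be the uniform probability measure on $\Sph$, and let
\[
\omega_d=\frac{2\pi^{d/2}}{\Gamma(\frac d2)}\qquad\text{and}\qquad\kappa_{d-1}=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d+1}{2})}
\]
be the surface area of $\Sph$ and the volume of the unit ball of $\R^{d-1}$. Throughout we abbreviate
\begin{equation}\label{eq:a}
a:=\gamma_d^*=\gamma\,\frac{\kappa_{d-1}}{\omega_d}=(d-1)\,\frac{\gamma}{\gc}.
\end{equation}
The point at hyperbolic distance $t\geq0$ from $o$ in direction $v\in\Sph$ is $z(t,v):=\tanh(t/2)\,v$. In these polar coordinates the hyperbolic volume element is $\omega_d\sinh^{d-1}(t)\,\dint t\,\sigma(\dint v)$. For $r=\tanh(t/2)$ we have
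\begin{equation}\label{eq:half}
\cosh t=\frac{1+r^2}{1-r^2},\qquad\sinh t=\frac{2r}{1-r^2}.
\end{equation}

\subsection{Coordinates for $\lambda$-geodesic hyperplanes}

We first recall the model, following \cite[Section 2]{KMT}. An element $H\in\Hyp$ is determined by its point $z(s,u)$ closest to $o$, where $s>0$ and $u\in\Sph$. (For $\lambda=0$, these are all totally geodesic hyperplanes that miss $o$.) In terms of $s$ and $u$,
\begin{equation}\label{eq:nu}
\nu_\lambda^o(\dint H)=(\cosh s+\lambda\sinh s)^{d-1}\,\dint s\,\sigma(\dint u).
\end{equation}
As a subset of $\BB$, the hyperplane $H$ is the trace of a Euclidean sphere that meets $\Sph$ at angle $\arccos\lambda$. If this sphere has radius $R$ and $r=\tanh(s/2)$, then its centre is $(r+R)u$. By the law of cosines the angle condition reads $2\lambda R=1+R^2-(r+R)^2$, that is, $R=\frac{1-r^2}{2(\lambda+r)}$.

Now put $w:=\frac{r+R}{R}\,u$ and $w_0:=\frac1R-\lambda$. By \eqref{eq:half},
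\begin{equation}\label{eq:w}
w=(\cosh s+\lambda\sinh s)\,u,\qquad
w_0=\sinh s+\lambda\cosh s=\sqrt{\|w\|^2-1+\lambda^2}.
\end{equation}
Thus $H\mapsto w$ is a bijection from $\Hyp$ onto $W:=\{w\in\R^d:\|w\|>1\}$, and the hyperplane with label $w$ is
\begin{equation}\label{eq:sphere}
H_w=\{z\in\BB:\|(w_0+\lambda)z-w\|=1\}.
\end{equation}
Square the equation in \eqref{eq:sphere}, insert $\|w\|^2-1=w_0^2-\lambda^2$ and divide by $w_0+\lambda$. It becomes $w_0(1+\|z\|^2)-2\langle w,z\rangle=\lambda(1-\|z\|^2)$, so that by \eqref{eq:half},
\begin{equation}\label{eq:linear}
z(t,v)\in H_w\quad\Longleftrightarrow\quad w_0\cosh t-\langle w,v\rangle\sinh t=\lambda.
\end{equation}
This is the classical description of an umbilical hypersurface as an affine section of the hyperboloid model, with Lorentz normal $(w_0,w)$.

\subsection{The Poisson process of labels}

By \eqref{eq:w} we have $\dint\|w\|=w_0\,\dint s$, so Lebesgue measure on $W$ is $\dint w=\omega_d\|w\|^{d-1}w_0\,\dint s\,\sigma(\dint u)$. Comparing with \eqref{eq:nu}, we see that the labels of the hyperplanes of $\eta_{\gamma,\lambda}$ form a Poisson process $\xi$ on $W$ with intensity measure
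\[
\mu(\dint w)=\frac{\gamma}{\omega_d}\,\frac{\dint w}{w_0}.
\]
This measure is rotation invariant. It is finite on bounded subsets of $W$, since $s$ is bounded on such sets.

Given a direction $v\in\Sph$, we write $w=xv+y$, always with $x\in\R$ and $y\in v^\perp$. In these cylindrical coordinates, \eqref{eq:a} and \eqref{eq:w} give
\begin{equation}\label{eq:mu}
\mu(\dint w)=a\,\frac{\dint x}{w_0}\,\frac{\dint y}{\kappa_{d-1}},
\qquad\text{and}\qquad
\sqrt{x^2-1}\leq w_0\leq x+1\quad\text{if }x>1,\ \|y\|\leq1.
\end{equation}
For $h>0$ we set
\[
A_h(v):=\{w\in W:H_w\cap[o,z(h,v)]\neq\varnothing\}.
\]
Then $z(h,v)\in\Z$ if and only if $\xi$ has no point in $A_h(v)$.

\section{Visibility to infinity}\label{sec:infinity}

In this section we prove Theorem \ref{thm:main}(a), which is the combination of Propositions \ref{prop:sub} and \ref{prop:super}.

\subsection{Where a ray meets a hyperplane}

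The following lemma contains the geometry needed for both parts of the theorem. It says that the labels of the hyperplanes blocking a given ray fill a half-cylinder of radius one.

\begin{lemma}\label{lem:hit}
Let $v\in\Sph$ and $w=xv+y\in W$, and consider the ray $\{z(t,v):t\geq0\}$.
\begin{itemize}
\item[(a)] If $H_w$ meets the ray, then $x>0$ and $\|y\|\leq1$.
\item[(b)] If $x>0$ and $\|y\|<1$, then $H_w$ meets the ray. With $q:=\sqrt{1-\|y\|^2}$, the first point of intersection $z(\tau,v)$ satisfies
\begin{equation}\label{eq:hit}
x=q\cosh\tau+\lambda\sinh\tau,\qquad w_0=q\sinh\tau+\lambda\cosh\tau.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:sphere} there is $\rho\geq0$ with $(\rho-x)^2+\|y\|^2=1$. Since $x^2+\|y\|^2>1$, both claims follow.

(b) As $\|w\|>1$, we have $x>q>0$. Hence the first equation in \eqref{eq:hit} has a unique solution $\tau>0$. The second equation then follows from $w_0^2=x^2-q^2+\lambda^2$. By the addition formulas,
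\[
w_0\cosh t-x\sinh t=\lambda\cosh(\tau-t)+q\sinh(\tau-t).
\]
The right-hand side exceeds $\lambda$ for $t<\tau$ and equals $\lambda$ for $t=\tau$. Now apply \eqref{eq:linear}.
\end{proof}

\subsection{The case $\gamma<\gc$}

\begin{prop}\label{prop:sub}
If $\gamma<\gc$, then $\Z$ is unbounded with positive probability.
\end{prop}

\begin{proof}
Let $v\neq v'$ and $w\in A_h(v)\cap A_h(v')$. By Lemma \ref{lem:hit}(a), both $v$ and $v'$ make an angle of at most $\arcsin(1/\|w\|)$ with $w$, whence $\|v-v'\|\leq2/\|w\|$. So $w=xv+y$ satisfies $\|y\|\leq1$ and $0<x\leq2/\|v-v'\|$. The labels with $x\leq1$ contribute at most $c:=\mu(\{w\in W:\|w\|\leq2\})<\infty$, and \eqref{eq:mu} yields
\begin{equation}\label{eq:overlap}
\mu\big(A_h(v)\cap A_h(v')\big)\leq c+a\int_1^{2/\|v-v'\|}\frac{\dint x}{\sqrt{x^2-1}}\leq c+a\log\frac{4}{\|v-v'\|}.
\end{equation}

Let $X_h:=\sigma(\{v:z(h,v)\in\Z\})$. The number $\mu(A_h(v))$ is finite, because $s\leq h$ on $A_h(v)$, and it does not depend on $v$. Therefore $\E X_h=e^{-\mu(A_h(v))}>0$. Two points $z(h,v)$ and $z(h,v')$ are both visible with probability $e^{-\mu(A_h(v)\cup A_h(v'))}$, so
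\[
\frac{\E X_h^2}{(\E X_h)^2}
=\iint e^{\mu(A_h(v)\cap A_h(v'))}\,\sigma(\dint v)\,\sigma(\dint v')
\leq4^ae^c\iint\frac{\sigma(\dint v)\,\sigma(\dint v')}{\|v-v'\|^{a}}=:I.
\]
By \eqref{eq:a} we have $a<d-1$, and hence $I<\infty$. The Cauchy--Schwarz inequality gives $\PP(X_h>0)\geq1/I$ for every $h$. These events decrease in $h$. With probability at least $1/I$ they therefore all occur, and then $\Z$ is unbounded.
\end{proof}

\subsection{The case $\gamma\geq\gc$}

Define the \emph{shadow} of $w\in W$ to be the open cap
\[
\mathcal S(w):=\{v\in\Sph:\|w-\rho v\|<1\text{ for some }\rho>0\}.
\]
Since $\|w\|>1$, it consists precisely of the directions to which Lemma \ref{lem:hit}(b) applies. We show that the shadows cover the sphere. The reason is that, at each scale, the expected number of small caps still to be covered is bounded, and each of them has a fixed chance of being covered at the next scale.

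\begin{prop}\label{prop:super}
If $\gamma\geq\gc$, then $\Z$ is almost surely bounded.
\end{prop}

\begin{proof}
For an integer $n\geq2$ let $E_n$ be the event that the shadows of the points $w\in\xi$ with $\|w\|\leq2n$ do not cover $\Sph$. These events decrease in $n$. Choose a maximal set $D_n\subset\Sph$ of points with mutual distances at least $\frac1{4n}$. By maximality, the caps
\[
B_v:=\{v'\in\Sph:\|v'-v\|\leq\tfrac1{4n}\},\qquad v\in D_n,
\]
cover $\Sph$. The open caps of half this radius are disjoint, so $\#D_n\leq C_d\,n^{d-1}$ with a constant $C_d$ depending only on $d$. To each $v\in D_n$ attach the truncated cone and the tube
\[
K_v:=\{xv+y:1<x<n,\ \|y\|<1-\tfrac{x}{4n}\},\qquad
T_v:=\{xv+y:2n<x<3n,\ \|y\|<\tfrac14\}.
\]
We have $1<\|w\|\leq2n$ on $K_v$ and $2n<\|w\|\leq4n$ on $T_v$. If $w=xv+y$ lies in either set and $v'\in B_v$, then $\|w-xv'\|\leq\|y\|+\frac{x}{4n}<1$. Thus
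\begin{equation}\label{eq:cover}
B_v\subset\mathcal S(w)\qquad\text{for all }w\in K_v\cup T_v.
\end{equation}

\emph{Few cones are empty.} By \eqref{eq:mu} and Bernoulli's inequality,
\[
\mu(K_v)\geq a\int_1^n\Big(1-\frac{x}{4n}\Big)^{d-1}\frac{\dint x}{x+1}
\geq a\int_1^n\Big(\frac1{x+1}-\frac{d-1}{4n}\Big)\dint x
\geq a(\log n-d).
\]
Let $N_n$ be the number of $v\in D_n$ for which $K_v$ contains no point of $\xi$. Since $a\geq d-1$ by \eqref{eq:a},
\[
\E N_n\leq C_d\,e^{ad}\,n^{d-1-a}\leq C_d\,e^{ad}=:C.
\]

\emph{The tubes are occupied independently.} For distinct $v,v'\in D_n$ and $x,x'>2n$ we have $\|xv-x'v'\|^2=(x-x')^2+xx'\|v-v'\|^2>\frac14$. Hence the tubes $T_v$, $v\in D_n$, are pairwise disjoint. By \eqref{eq:mu}, $\mu(T_v)\geq a\,4^{1-d}\frac{n}{3n+1}\geq a\,4^{-d}$. So each tube contains a point of $\xi$ with probability at least $p:=1-\exp(-a\,4^{-d})>0$, independently of the other tubes and of the points of norm at most $2n$.

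\emph{Conclusion.} Fix an integer $k\geq1$ and condition on the points of norm at most $2n$. They determine $E_n$ and the set of empty cones. If $N_n\leq k$, then with conditional probability at least $p^k$ the tube $T_v$ is occupied for every empty cone $K_v$. In that case $E_{2n}$ fails, by \eqref{eq:cover}. Together with Markov's inequality this gives
\[
\PP(E_n)-\PP(E_{2n})\geq p^k\,\PP(E_n\cap\{N_n\leq k\})\geq p^k\Big(\PP(E_n)-\frac Ck\Big).
\]
The left-hand side tends to $0$ as $n\to\infty$, so $\lim_n\PP(E_n)\leq C/k$. Since $k$ is arbitrary, the limit is $0$.

Almost surely, then, every direction $v$ lies in $\mathcal S(w)$ for some $w\in\xi$. Adding the equations in \eqref{eq:hit} shows that $H_w$ blocks the view at distance $\tau=\log\frac{x+w_0}{q+\lambda}$, which is a continuous function of the direction on the open set $\mathcal S(w)$. The range of sight is thus bounded in a neighbourhood of every direction. As $\Sph$ is compact, $\Z$ is bounded.
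\end{proof}

\section{The measure of the hyperplanes meeting a segment}\label{sec:segment}

The next identity is the main integral-geometric result of \cite{KMT}. It follows from \eqref{eq:hit}, where the expression for $w_0$ is the derivative of the expression for $x$.

\begin{prop}\label{prop:segment}
For all $\lambda\in[0,1]$, $v\in\Sph$ and $h>0$ we have $\mu(A_h(v))=ah$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:hit}, outside the null set $\{\|y\|=1\}$ the set $A_h(v)$ consists of the points $xv+y$ with $\|y\|<1$ and $x=q\cosh\tau+\lambda\sinh\tau$ for some $\tau\in(0,h]$. For fixed $y$ we have $\dint x=w_0\,\dint\tau$ by \eqref{eq:hit}. Hence \eqref{eq:mu} gives
\[
\mu(A_h(v))=a\int_{\|y\|<1}\int_0^h\dint\tau\,\frac{\dint y}{\kappa_{d-1}}=ah.\qedhere
\]
\end{proof}

\begin{rema}
For $\lambda>0$ a hyperplane can cross a segment twice. As pointed out in \cite{KMT}, this prevents a direct appeal to the Crofton formula. It causes no difficulty above, because the coordinates $(\tau,y)$ record only the first crossing.
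\end{rema}

\section{The mean visible volume}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Proposition \ref{prop:segment}, the point $z(t,v)$ is visible with probability $e^{-at}$. Fubini's theorem, polar coordinates and the substitution $\rho=e^{-2t}$ give
\[
\E\,\mathrm{vol}_d(\Z)=\omega_d\int_0^\infty e^{-at}\sinh^{d-1}(t)\,\dint t
=\frac{\omega_d}{2^d}\int_0^1\rho^{\frac{a-d+1}{2}-1}(1-\rho)^{d-1}\,\dint\rho.
\]
This beta integral is finite exactly when $a>d-1$, which by \eqref{eq:a} means $\gamma>\gc$. In that case
\[
\E\,\mathrm{vol}_d(\Z)=\frac{\omega_d\,\Gamma(d)}{2^d}\,\frac{\Gamma(\frac{a-d+1}{2})}{\Gamma(\frac{a+d+1}{2})}.
\]
By the duplication formula $\Gamma(\frac d2)\Gamma(\frac{d+1}{2})=2^{1-d}\sqrt\pi\,\Gamma(d)$, the first factor equals $\pi^{(d-1)/2}\,\Gamma(\frac{d+1}{2})$. Since $a=\gamma_d^*$, this is \eqref{eq:mean}.
\end{proof}

\begin{thebibliography}{99}\small

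\bibitem{BJST} I.~Benjamini, J.~Jonasson, O.~Schramm and J.~Tykesson: Visibility to infinity in the hyperbolic plane, despite obstacles. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{6} (2009), 323--342.

\bibitem{BJT} E.\,I.~Broman, J.~Jonasson and J.~Tykesson: The existence phase transition for two Poisson random fractal models. \emph{Electron. Commun. Probab.} \textbf{22} (2017), no.~21, 1--8.

\bibitem{BGR} T.~B\"uhler, A.~Gusakova and K.~Recke: Critical Poisson hyperplane percolation in hyperbolic space has no unbounded cells. arXiv:2512.19425 (2025).

\bibitem{BHT} T.~B\"uhler, D.~Hug and C.~Th\"ale: Visibility and intersection density for Boolean models in hyperbolic space. arXiv:2501.13447 (2025).

\bibitem{CMP} P.~Calka, J.~Michel and S.~Porret-Blanc: Asymptotics of the visibility function in the Boolean model. arXiv:0905.4874 (2009).

\bibitem{GKT} T.~Godland, Z.~Kabluchko and C.~Th\"ale: Beta-star polytopes and hyperbolic stochastic geometry. \emph{Adv. Math.} \textbf{404} (2022), article 108382.

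\bibitem{HJ} J.~Hoffmann-J{\o}rgensen: Coverings of metric spaces with randomly placed balls. \emph{Math. Scand.} \textbf{32} (1973), 169--186.

\bibitem{HS} D.~Hug and R.~Schneider: \emph{Poisson Hyperplane Tessellations}. Springer (2024).

\bibitem{KMT} Z.~Kabluchko, V.~Mattutat and C.~Th\"ale: Seeing through hyperbolic space: visibility for $\lambda$-geodesic hyperplanes. arXiv:2602.20935 (2026).

\bibitem{Kahane} J.-P.~Kahane: \emph{Some Random Series of Functions}, second edition. Cambridge University Press (1985).

\bibitem{Polya} G.~P\'olya: Zahlentheoretisches und Wahrscheinlichkeitstheoretisches \"uber die Sichtweite im Walde. \emph{Arch. Math. Phys.} \textbf{27} (1918), 135--142.

\bibitem{PB} S.~Porret-Blanc: Sur le caract\`ere born\'e de la cellule de Crofton des mosa\"{\i}ques de g\'eod\'esiques dans le plan hyperbolique. \emph{C. R. Acad. Sci. Paris, Ser. I} \textbf{344} (2007).

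\bibitem{Shepp} L.\,A.~Shepp: Covering the circle with random arcs. \emph{Israel J. Math.} \textbf{11} (1972), 328--345.

\bibitem{Solanes} G.~Solanes: Integral geometry of equidistants in hyperbolic space. \emph{Israel J. Math.} \textbf{145} (2005), 271--284.

\bibitem{Zhou} Y.~Zhou: The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156 (2026).

\end{thebibliography}

\end{document}
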